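# Note on the growth of primordial black holes by nonstationary accretion in Brans-Dicke theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the accretion of radiation by a primordial black hole in Brans-Dicke theory using the full spherically symmetric field equations. No accretion law is assumed, and self-gravity, cosmic expansion and shocks are all retained. Let $\eta$ be the fraction of the horizon mass contained in the hole. We prove that if $\eta$ is small, and the free energy of the surrounding disturbance is small compared with the mass of the hole, then the mass obeys a time-independent bound for as long as the solution exists. For disturbances of order $\eta$ on the horizon scale we prove that $M_{max}/M_i=1+3\sqrt3\,\eta+o(\eta)$, even when the flow near the hole starts far from a steady state. We give the resulting lifetimes and the $\gamma$-ray limit on the initial mass fraction.

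---

Nayak and Singh [1], extending [2], considered a primordial black hole (PBH) formed in Brans-Dicke (BD) theory with a fraction $\eta$ of the horizon mass. From the Zel'dovich-Novikov law [3] with a free efficiency $f\le1$ they obtained

$$M_{max}=\frac{M_i}{1-\frac32f\eta}.\tag{1}$$

Later work has used steady relativistic flows to fix $f$ [4-6]. In particular, Michel's flow [7] gives $f=2\sqrt3$ [5,6], and Ref. [6] adds a phenomenological model of depletion. Fits to simulations give $f\simeq3.2$-$3.8$ [8], and three-dimensional simulations are now available [9]. All these analytic treatments *assume* a quasi-stationary flow. The theorem of Carr and Hawking [10] does not, but it concerns only self-similar growth. Steady accretion is known to be linearly stable and has been tested numerically with self-gravity [11], and nonlinear stability has been proved for the related problem of a finite nozzle [12].

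In the present work we remove the assumption of stationarity. To our knowledge, this gives the first proof from the nonlinear field equations that a small PBH cannot run away, and that its time-dependent flow delivers the Michel rate. We use the relative entropy method [13], a multiplier of red-shift type [14], a cancellation of div-curl type [15], and the wave equation for the curvature perturbation [16]. The new ingredient is a slicing in which the free energy relative to Michel's flow has a bulk term of definite sign at every amplitude.

As in [1,2,17], the BD field is constant in the radiation era, with $G=G_0(t_0/t_e)^n$ and $n=2/(4+3\omega)$. Here $t_e$ is the time of equality and $t_0$ the present time. Since radiation is traceless, a constant field solves the scalar equation exactly for any inhomogeneous flow, and the remaining equations are Einstein's. We use units $G=c=M_i=1$. The background has $H=1/2t$, density $\bar\rho=\bar T^4=3H^2/8\pi$ and horizon mass $t$, so that $t_i=1/\eta$.

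We write the metric as

$$ds^2=-N^2dt^2+\frac{(dr-NU\,dt)^2}{\Gamma^2}+r^2d\Omega^2,\qquad \Gamma^2=1+U^2-\frac{2m}{r},\tag{2}$$

where $m$ is the Misner-Sharp mass [18]. Prescribing $U$ fixes the slicing and does not restrict the fluid velocity.

Let $u(r)<0$ be the radial four-velocity of Michel's flow. It obeys $r^2|u|=6\sqrt3\,\Gamma_M^3$, where $\Gamma_M^2=1+u^2-2/r$. Substitution verifies the parametrization

$$r=\frac{1+S}{2k}-3S,\qquad S=\sqrt{1+4k+12k^2},\qquad \Gamma_M^2=kr,\qquad u^2=\frac{108k^3}{r}.\tag{3}$$

As $k$ increases from zero, $r$ decreases and $|u|$ increases, so $u'>0$. For $r\ge r_0\equiv1.9$ we have $|u|+ru'=O(r^{-2})$, and $\Gamma_M$ is bounded away from zero. We choose

$$U=x+(1-x)u,\qquad x=Hr,\qquad r_0\le r\le 1/H.\tag{4}$$

For $x\ge1$ the solution is taken to be exactly Friedmann, with $U=x$ and $N=\Gamma=1$. Causality preserves this condition, because $x=1$ is an outgoing light ray. The PBH mass is $M(t)=m(t,r_0)$, measured just inside the apparent horizon, with $M(t_i)=1$.

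Let the radiation have pressure $p=T^4/3$, velocity $V$ relative to the slices, and Lorentz factor $\gamma$. Its momentum density, radial stress, energy density and entropy density are

$$j=4p\gamma^2V,\qquad \Pi=p+\Delta,\qquad \mu=3p+\Delta,\qquad \sigma=\tfrac43T^3\gamma,$$

where $\Delta=4p\gamma^2V^2$. By a *solution* we mean a weak solution with nonnegative entropy production, whose matter fields are locally bounded and of locally bounded variation. This includes piecewise smooth flows with shocks.

With $T_*=\bar T/\Gamma$ and $p_*=T_*^4/3$, the free energy of the disturbance is

$$F=\int_{r_0}^{1/H}4\pi r^2e\,dr,\qquad e=\mu-T_*\sigma+p_*\ge0.\tag{5}$$

Our results, with $M_i$ restored, are the following.

**Theorem 1.** *There are absolute constants $\delta_0>0$ and $C$ such that every solution with $\eta+F_i/M_i\le\delta_0$ satisfies, for all $t\ge t_i$,*

$$F(t)+\int_t^\infty|\dot M|\,dt\le C\,(F_i+\eta M_i)\Big(\frac{t_i}{t}\Big)^{1/4}.\tag{6}$$

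**Theorem 2.** *Consider a family of solutions with $\eta\to0$ and $F_i=O(\eta M_i)$. Suppose that the initial profiles $(\mu-\bar\rho)/\eta\bar\rho$ and $j/\eta\bar\rho$ converge in $L^2(x^2dx)$. Then, whatever their limits,*

$$\int_{t_i}^\infty\Big|\dot M-3\sqrt3\,\frac{M_i^2}{t^2}\Big|\,dt=o(\eta M_i).\tag{7}$$

*Consequently, uniformly in $t$,*

$$M(t)=M_i\Big[1+3\sqrt3\,\eta\Big(1-\frac{t_i}{t}\Big)+o(\eta)\Big].\tag{8}$$

These are a priori estimates, and we do not prove global existence. If a solution exists only for a finite time, they hold up to that time.

Theorem 1 imposes no pointwise smallness on the fluid. Theorem 2 allows any square-integrable profile of order $\eta$ on the horizon scale, including the deficit that compensates the hole. It also allows bounded disturbances of order unity in $\mu/\bar\rho$ and $j/\bar\rho$ out to $r=o(\eta^{-1/3})M_i$.

We first derive an exact inequality for $e$ and use it to control a fixed number of expansion times. We then show that the disturbance decays over such a period, and iterate. Below, $c$ and $C$ denote positive absolute constants.

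*The free energy inequality.* Put $D=\partial_t+NU\partial_r$, $B=UU'+m/r^2$ and $\hat B=B+U_t/N$. The Einstein equations give

$$m'=4\pi r^2\Big(\mu+\frac{Uj}{\Gamma}\Big),\qquad Dm=-4\pi r^2N(\Gamma j+U\Pi),\qquad \Gamma^2\frac{N'}{N}=\hat B+4\pi r\Pi.\tag{9}$$

Hence $D\Gamma=4\pi rNj+\Gamma UN'$ and $\Gamma\Gamma'=B-m'/r$.

Define $\operatorname{div}(\xi_0,\xi_1)=\partial_t\xi_0+\partial_r(NU\xi_0+N\xi_1)$. For Lipschitz $g$ it obeys the product rule

$$\operatorname{div}(g\xi_0,g\xi_1)=g\operatorname{div}(\xi_0,\xi_1)+\xi_0Dg+N\xi_1g'.$$

Using (9), the energy, momentum and entropy laws become

$$\operatorname{div}\Big(\frac{r^2\mu}{\Gamma},r^2j\Big)=-\frac{Nr^2}{\Gamma}\Big[\Pi U'+\frac{2pU}{r}+\frac{j\hat B}{\Gamma}\Big],\tag{10}$$

$$\operatorname{div}\Big(\frac{r^2j}{\Gamma^2},\frac{r^2\Pi}{\Gamma}\Big)=\frac{Nr^2}{\Gamma}\Big[\frac{2p}{r}-\frac{jU'}{\Gamma}-\frac{(\mu+Uj/\Gamma)\hat B+\Pi B}{\Gamma^2}\Big],\tag{11}$$

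$$\operatorname{div}\big(r^2\sigma/\Gamma,\;r^2\sigma V\big)\ge0.\tag{12}$$

The free energy density is a sum of squares,

$$e=\tfrac23T^4\gamma^2V^2+\tfrac23T^2(T\gamma-T_*)^2+\tfrac13(T^2-T_*^2)^2.\tag{13}$$

Therefore $\Delta\le2e$, and the flux $q=j-T_*\sigma V=\frac43T^3\gamma V(T\gamma-T_*)$ satisfies $|q|\le e$.

Write $\tilde\mu=\mu-3p_*$, $\tilde\Pi=\Pi-p_*=(\tilde\mu+2\Delta)/3$ and $\tilde p=p-p_*=(\tilde\mu-\Delta)/3$. Apply the product rule to (10) with $g=\Gamma$ and to (12) with $g=-\bar T$. Then add

$$\operatorname{div}(r^2p_*,0)=r^2p_*\big[-4H+N(U'+2U/r)-3UN'-16\pi rNj/\Gamma\big].$$

The result is

$$\frac{\operatorname{div}(r^2e,r^2\Gamma q)}{r^2}\le-He-\frac23N\Big(U'-\frac Ur\Big)\Delta+\alpha_1\tilde\mu+\alpha_2j+\mathcal N,\tag{14}$$

where

$$\begin{aligned}
\alpha_1&=H-\tfrac13N(U'+2U/r)+NU(\hat B+4\pi rp_*)/\Gamma^2,\\
\alpha_2&=-(U_t+16\pi rNp_*)/\Gamma,\\
\mathcal N&=4\pi rNU(\tilde\mu\tilde\Pi-j^2)/\Gamma^2.
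\end{aligned}\tag{15}$$

The term in $\Delta$ is never positive, because $U'-U/r=(1-x)(u'-u/r)-Hu\ge0$. Moreover $|u|>\Gamma_M$ at $r_0$. So whenever the geometry there is close to Schwarzschild, the inner boundary contributes at most $-cQ$ to $\dot F$, where $Q=e(t,r_0)$.

This already settles the case of a test fluid on a Schwarzschild background. There $H=0$, the self-gravity terms are absent, and $\alpha_1=\alpha_2=0$ by Michel's equation. Thus $F(t)+c\int Q\,dt\le F_i$ for *any* finite $F_i$, and the time average of $Q$ tends to zero. The rest of the proof controls self-gravity and expansion.

*Control of the geometry.* Suppose that $|M-1|+F+H\le\delta$ on some time interval, with $\delta$ a small constant. Define

$$E=H(F+H)\le\delta^2,\qquad h=\frac1r+\sqrt E,\qquad \kappa=Hh+\frac{\delta}{r^4},\qquad \zeta=m-\frac12H^2r^3-1.$$

While $c\le\Gamma\le C$ we have

$$|\tilde\mu|+|j|+\Delta\le C(H\sqrt e+e),\qquad e\le C(\tilde\mu^2+j^2)/H^2.\tag{16}$$

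Indeed, $e/p_*$ is a continuous function of $(\mu,j)/p_*$ on the cone $|j|\le\mu$, and vanishes only at $\tilde\mu=j=0$. Near that point $e\simeq(\tilde\mu^2+3j^2)/24p_*$. At infinity $e/\mu\to1$, because $\sigma\le\frac43\mu^{3/4}$.

With $A=N/\Gamma$, Eqs. (9) read

$$\begin{aligned}
\zeta'&=4\pi r^2(\tilde\mu+Uj/\Gamma)+\tfrac32x^2(\Gamma^{-4}-1),\\
D\zeta&=-4\pi r^2N(\Gamma j+U\tilde\Pi)+\big[2x^3-\tfrac12x^2NU(3+\Gamma^{-4})\big],\\
A'&=U_t/\Gamma^3+4\pi rA(\mu+\Pi+Uj/\Gamma)/\Gamma^2.
\end{aligned}\tag{17}$$

We have $\Gamma^2=\Gamma_M^2-2\zeta/r+O(H/r)$, so $|\Gamma^2-1|\le C(1+|\zeta|)/r$. Integrating the first equation outward, with the Cauchy-Schwarz and Gronwall inequalities, gives

$$|\zeta|\le C\big(\delta+H\sqrt{Fr^3}+x^2\big).$$

In particular $|\zeta|/r\le C\delta$, so the assumed bounds on $\Gamma$ follow by continuity in $r$.

In the third equation $U_t=-2Hx(1-u)$. Its right side at $A=1$ is therefore $O(Hxh+rH\sqrt e+re)$, and the coefficient of $A$ has a bounded integral. Integrating inward from $A=1$ at $x=1$, and collecting the bounds, we get

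$$\frac{|\zeta|}{r}+|A-1|\le C\Big(\frac\delta r+\sqrt E\Big),\quad |\Gamma-1|+|N-1|\le Ch,\quad H|\zeta|\le C\sqrt E,\quad \frac{|\zeta|}{r^4}\le C\kappa.\tag{18}$$

Thus the slicing cannot degenerate.

The Friedmann terms in (15) now cancel up to $O(Hh)$. This leaves $\alpha_2=O(Hh)$ and

$$\alpha_1=N\Big[-\frac13\Big(u'+\frac{2u}r\Big)+\frac{u}{\Gamma^2}\Big(uu'+\frac{1+\zeta}{r^2}\Big)\Big]+O(Hh).$$

By Michel's equation the bracket vanishes for $\zeta=0$ and $\Gamma=\Gamma_M$. Hence $\alpha_1=O(\kappa)$.

At $r_0$, Eqs. (9) give $\dot M=-4\pi r_0^2N[(\mu+\Pi)U+j(\Gamma+U^2/\Gamma)]$. For $e=0$ this equals $2H^2Ar_0^2|U|/\Gamma^3=12\sqrt3H^2[1+O(\delta)]$. By (16), in general,

$$\big|\dot M-3\sqrt3/t^2\big|\le C\big(\delta H^2+H\sqrt Q+Q\big).\tag{19}$$

*Two corrections to the free energy.* The term $\mathcal N$ in (14) is not bounded by $e$, but it can be cancelled exactly. Subtracting the reference pressure from (11) gives $\operatorname{div}(r^2j/\Gamma^2,r^2\tilde\Pi/\Gamma)=r^2\Sigma$, with

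$$\Sigma=\frac N\Gamma\Big[\frac{2\tilde p}{r}-\frac{jU'}{\Gamma}-\frac{(\tilde\mu+Uj/\Gamma)(\hat B+20\pi rp_*)+\tilde\Pi(B+4\pi rp_*)}{\Gamma^2}\Big]+\frac{4p_*\alpha_2}{\Gamma^2}.\tag{20}$$

We multiply by $w=U(\Gamma-\Gamma_0)$, where $\Gamma_0^2=\Gamma^2+2\zeta/r=1+U^2-x^2-2/r$ is a prescribed function.

Regarded as a function of $(t,r,\zeta)$, the weight has $\partial_\zeta w=-U/r\Gamma$. Its other two partial derivatives, and $w/r$, are $O((H+r^{-3})|\zeta|/r)=O(\kappa)$. In the product rule, the first terms of $\zeta'$ and $D\zeta$ in (17) contribute exactly $-r^2\mathcal N$. The second terms of $\zeta'$ and $D\zeta$ are $O(x^2h)$. Therefore

$$\frac{\operatorname{div}(wr^2j/\Gamma^2,\;wr^2\tilde\Pi/\Gamma)}{r^2}=w\Sigma+\frac{jDw}{\Gamma^2}+\frac{N\tilde\Pi w'}{\Gamma}\equiv-\mathcal N+\ell.\tag{21}$$

Here $\ell$ is a linear form in $(\tilde\mu,j,\Delta)$ with coefficients $O(\kappa)$, plus the term $4wp_*\alpha_2/\Gamma^2=O(H^3h^2)$. Define

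$$W=\int4\pi r^2\frac{wj}{\Gamma^2}\,dr,\qquad Y=H^3\int\zeta^2dr,$$

with the same limits as in (5). Equations (16)-(18) give $\int|\partial_t\zeta|\,dr\le C\sqrt E/H$, and

$$H|W|\le C\big(\delta E+\sqrt{EY}\big),\qquad Y+|\dot Y|/H\le CE.\tag{22}$$

The second correction controls energy concentrated near the hole. On the Schwarzschild metric $-b\,d\bar t^{\,2}+2\,d\bar t\,dr+r^2d\Omega^2$, with $b=1-2/r$, take

$$Z=-r^{-3}\big(\partial_r+\tfrac43\partial_{\bar t}\big).$$

Let $J_1$ and $J_2$ be the stress tensor contracted twice with the null vectors $\partial_{\bar t}+\frac b2\partial_r$ and $\partial_r$ respectively. For radially moving radiation $J_1J_2=4p^2$, and the mixed component is $-p$. Computing the Lie derivative of the metric gives

$$T^{ab}\nabla_aZ_b=r^{-4}\Big[4J_1+\big(\tfrac12+b-b^2\big)J_2-\tfrac52\sqrt{J_1J_2}\Big]\ge c\,\mu\,r^{-4}.$$

The inequality holds because $\frac12+b-b^2>0.44>\frac{25}{64}$ for $-\frac1{19}\le b\le1$.

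In the slicing (4) with $H=0$, the current $-T^{ab}Z_b$ is a combination of the currents in (10) and (11). Its coefficients $c_1(r),c_2(r)$ are $O(r^{-3})$, with derivatives $O(r^{-4})$. We use the same coefficients in the actual spacetime, and set

$$X=\int4\pi r^2\Big(\frac{c_1\mu}{\Gamma}+\frac{c_2j}{\Gamma^2}\Big)dr,\qquad I=\int\frac{\mu}{r^2}\,dr.$$

The brackets in (10) and (11) are linear in the matter fields. By (18), the bulk term above therefore changes only by $O(\delta r^{-4}+Hr^{-3})\mu$. Using $\mu\le C(e+H^2)$, and including the boundary fluxes, we obtain

$$\dot X\le-cI+C(E+Q),\qquad H|X|\le CE.\tag{23}$$

Now integrate (14) and (21) over $r$ with weight $4\pi r^2$, and add $\epsilon=\delta^{1/8}$ times (23). Consider first the set $e>\bar\rho$, where $|\alpha_1\tilde\mu+\alpha_2j+\ell|\le C\kappa e$. Young's inequality gives $\kappa\le C\delta^{1/4}(H+r^{-4})$. This set therefore contributes at most $C\delta^{1/4}(E+I)$, and the term in $I$ is absorbed by $-c\epsilon I$. The inner boundary flux of (21) is $O(\delta(E+Q))$.

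Let $\tau=\frac12\ln(t/t_1)$, for any starting time $t_1$, and let $K=H(F+W+\epsilon X)$. Since $dH/d\tau=-2H$, we have shown that

$$\frac{dK}{d\tau}+3K+cQ\le\mathcal G+C\epsilon E,\qquad \mathcal G=HW+\int_{e\le\bar\rho}4\pi r^2(\alpha_1\tilde\mu+\alpha_2j+\ell)\,dr.\tag{24}$$

On the set $e\le\bar\rho$ the matter perturbations are $O(H\sqrt e)$, and everywhere $rh\le2\sqrt E/H$. The Cauchy-Schwarz inequality then shows that

$$\text{the region }x\le x_0\text{ contributes at most }C(\delta+\sqrt{x_0})E\text{ to }|\mathcal G|\text{ and to }H|W|.\tag{25}$$

In particular $|\mathcal G|\le CE$. By (22) and (23), $K+H^2+C_1Y$ is comparable to $E$ for a large constant $C_1$ and small $\delta$. Gronwall's inequality and (19) yield

$$E(\tau)+\int_0^\tau Q\,d\tau\le Ce^{C\tau}E(0),\qquad \int_{t_1}^t|\dot M|\,dt\le Ce^{C\tau}(F+H)\big|_{t_1}.\tag{26}$$

By continuity in time, on any fixed interval $0\le\tau\le L$ we may take $\delta$ to be an $L$-dependent multiple of the initial value of $|M-1|+F+H$, provided that value is small enough.

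*The disturbance on the horizon scale.* To turn (26) into decay, fix $L$. Take any sequence of solutions and starting times with $\delta\to0$, and put $\lambda^2=E(0)$. We claim that along a subsequence

$$\frac{\tilde\mu}{4\bar\rho\lambda}\to\theta,\qquad \frac{3j}{4\bar\rho\lambda}\to v,\qquad \frac{H(1+\zeta)}{\lambda}\to y,\qquad \frac{A-1}{\lambda}\to a,\qquad \frac H\lambda\to y_0\propto e^{-2\tau}.$$

By (16) and (26), the first two quantities are bounded in $L^2(x^2dx)$ on the set $e\le\lambda\bar\rho$. On its complement they are $O(\sqrt\lambda)$ in $L^1(x^2dx)$. Also $\Delta/\bar\rho\lambda\to0$ in $L^1(x^2dx)$.

Equations (17) and (20) make the first three quantities equicontinuous in $\tau$ as distributions on $x>0$. A subsequence therefore converges for every $\tau$, and along any convergent sequence of times. The convergence to $\theta$ and $v$ is weak. The convergence to $y$ and $a$ is uniform on $x\ge x_0>0$, since these are obtained by radial integration.

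From here on a prime denotes $\partial_x$, and $\mathcal D=\partial_\tau-x\partial_x$. As $u=O(\lambda^2)$ at fixed $x>0$, Eqs. (17) and (20) become

$$\begin{aligned}
y'&=6x^2\theta+6xy+2x^3v,& a'&=2xa+6y+8x\theta+2x^2v,\\
\mathcal Dy&=-2y-2x^2v-2x^3(\theta+a),\qquad& \mathcal Dv&=-\theta'-a'.
\end{aligned}\tag{27}$$

All four fields vanish for $x>1$, and the bound on $\zeta$ gives $y(\tau,0)=y_0$. Applying $\mathcal D$ to the first equation gives

$$\mathcal D\theta=-\frac{(x^2v)'}{3x^2}+\frac{2y}{x}-a+2x^2(\theta+a)+\frac83xv.$$

Thus $(\theta,v)$ is an $L^2$ solution of the acoustic system on $\mathbb R^3\setminus\{0\}$ with $L^2$ sources. It is also a solution across the origin, since no nonzero element of $H^{-1}(\mathbb R^3)$ is supported at a point. The usual energy identity therefore holds.

Define

$$\mathcal E=\int_0^1x^2(3\theta^2+v^2)\,dx,\qquad \mathcal W=-2\int_0^1x^2v\,(y-y_0)\,dx.$$

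The radial vector field with component $y-y_0$ is locally in $H^1$ and has an $L^2$ time derivative, so it is an admissible test field. We find

$$\begin{aligned}
(\partial_\tau+3)\mathcal E&=\int_0^1x^2\Big[6\theta\Big(\frac{2y}x-a+2x^2a\Big)-4v(xa+3y)+4x^2(3\theta^2-v^2)\Big]dx,\\
(\partial_\tau+3)\mathcal W&=\int_0^1x^2\Big[2(y-y_0)\Big(a'+2v-\frac{2\theta}x\Big)-12xy\theta+4x^3av-4x^2(3\theta^2-v^2)\Big]dx.
\end{aligned}\tag{28}$$

The last terms cancel in the sum, as $\mathcal N$ did above. What remains is the limit of $\mathcal G/\lambda^2$. To check this, note that for $x>0$

$$\frac{\alpha_1}{\lambda H}\to\frac{2y}{x}-a+2x^2a,\qquad \frac{\alpha_2}{\lambda H}\to-2xa-6y,$$

$$\frac w\lambda\to y_0-y,\qquad \frac{3\Sigma}{4\lambda H\bar\rho}\to\frac{2\theta}x-v-a'.$$

The parts of $Dw$ and $\partial_rw$ retained in $\ell$, divided by $\lambda H$, tend to $2(y-y_0)+2x^3a$ and $-6xy$. On $x\ge x_0$, each term of $\mathcal G/\lambda^2$ is thus a uniformly convergent factor times a weakly convergent one. The region $x<x_0$ is controlled by (25). In the same way $HW/\lambda^2\to\mathcal W$.

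Set $d=HF/\lambda^2-\mathcal E$. The expansion of $e$ given after (16), together with weak lower semicontinuity, shows that $\liminf d(\tau)\ge0$. Subtracting (28) from (24) and integrating, we obtain

$$e^{3\tau}d(\tau)+\frac{c}{\lambda^2}\int_0^\tau Q\,d\tau\le d(0)+o(1).\tag{29}$$

So the free energy not carried by the linear wave redshifts away, and only this part can disturb the accretion.

It remains to show that the linear wave decays too. Put

$$P=-\int_x^1v\,dx,\qquad \mathcal R=P+\int_x^1\frac{y}{x^2}\,dx,\qquad \Theta=\theta+\frac yx-P.$$

Equations (27) give $\mathcal DP=-\theta-a-P$, and then

$$\mathcal D\mathcal R=-\Theta,\qquad \mathcal D\Theta=-\Theta-\tfrac13\nabla^2\mathcal R.$$

These are the standard equations for the curvature perturbation [16]. In conformal time $s=e^\tau$ and comoving radius $sx$, the function $sy_0/x$ is static and harmonic. Hence $s(\mathcal R-y_0/x)$ solves the free wave equation with speed $1/\sqrt3$, the origin being removable as before. Its conserved energy is $e^{3\tau}\mathcal E_1$, where

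$$\mathcal E_1=\int_0^\infty x^2\Big[3(\mathcal R-\Theta)^2+\Big(v-\frac{y-y_0}{x^2}\Big)^2\Big]dx.$$

This is comparable to $\mathcal E+y_0^2$. In one direction, the first of Eqs. (27) gives $|y|\le C\sqrt{\mathcal E}$ and $|y-y_0|\le Cx^{3/2}\sqrt{\mathcal E}$, and Hardy's inequality bounds $P$ in $L^2(x^2dx)$. So $\mathcal E_1\le C\mathcal E$.

Conversely, the region $x>1$ contributes $y_0^2$ to $\mathcal E_1$. Hardy's inequality then bounds $\mathcal R$, and hence $\Theta$, by $C\sqrt{\mathcal E_1}$ in $L^2(x^2dx)$. The first of Eqs. (27) can be written as $(y-2x^3P)'=6x^2\Theta$, so that

$$P'-2xP=\Big(v-\frac{y-y_0}{x^2}\Big)+\frac6{x^2}\int_0^xx^2\Theta\,dx,\qquad P(1)=0.$$

This bounds $P$ and $v=P'$, then $y$, and finally $\theta$. We conclude that

$$\mathcal E(\tau)+y_0(\tau)^2\le Ce^{-3\tau}\big[\mathcal E(0)+y_0(0)^2\big],\tag{30}$$

with $C$ independent of $L$.

*Proof of Theorem 1.* We have $d(0)\le1$ and $\mathcal E(0)+y_0(0)^2\le1$. Equations (29) and (30) therefore give

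$$\limsup\,E(L)/E(0)\le C_0e^{-3L}$$

along every sequence with $\delta\to0$, where $C_0$ is absolute. Fix $L$ so that $C_0<e^{L/2}$. Since $E/H=F+H$, there is a $\delta_1>0$ such that $|M-1|+F+H\le\delta_1$ at $\tau=0$ implies

$$(F+H)\big|_{\tau=L}\le e^{-L/2}(F+H)\big|_{\tau=0}.$$

Otherwise a sequence of counterexamples would contradict the preceding bound.

Apply this on successive intervals of length $L$, starting at $t_i$. By (26), the variations of $M$ on these intervals are bounded by a geometric series with sum $C(F_i+\eta)$. For small $\delta_0$, the smallness condition therefore holds at every step. Since $e^{-\tau/2}=(t_1/t)^{1/4}$, Eq. (6) follows. ∎

For $r\le3$ we have $m=M+O(F+H^2)$. The mass of the apparent horizon therefore has the same finite limit as $M(t)$.

*Proof of Theorem 2.* Take $t_1=t_i$, so that $\lambda$ is comparable to $\eta$, and pass to a subsequence on which $\lambda/\eta$ converges. The quantity $(3p_*-\bar\rho)/\lambda\bar\rho$ converges pointwise and is bounded by $C/x$, by (18). The hypothesis therefore makes the convergence to $\theta$ and $v$ strong in $L^2(x^2dx)$ at $\tau=0$.

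The second inequality of (16) and dominated convergence now give $d(0)\to0$. By (29), $\int_0^LQ\,d\tau=o(\eta^2)$ for every fixed $L$. By (19), the part of the integral (7) with $\tau\le L$ is $o(\eta)$. By Theorem 1, the remaining part is at most $O(\eta)\,e^{-L/2}$. Since $L$ and the original sequence were arbitrary, (7) follows, and integration gives (8). ∎

*Lifetimes and the $\gamma$-ray limit.* We now adopt the approximation of [1,2], in which evaporation follows the completion of accretion. For a PBH evaporating well into the matter era, it gives $t_{evap}\propto M_{max}^{3/(2n+1)}$, with $M_{max}=2.366\times10^{15}$ g for evaporation today. Under the hypotheses of Theorem 2, accretion multiplies the lifetime by

$$1+\frac{9\sqrt3}{2n+1}\,\eta+o(\eta).\tag{31}$$

The PBHs evaporating today then have $M_i=2.366\times10^{15}\,[1-3\sqrt3\,\eta+o(\eta)]$ g.

The $\gamma$-ray limit on the initial mass fraction found in [1] is $\beta<1.174\times10^{-33}\,\eta^{-1/2}(M_i/\mathrm g)^{1/2}$. It becomes

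$$\beta<5.71\times10^{-26}\,\eta^{-1/2}\Big[1-\frac{3\sqrt3}{2}\,\eta+o(\eta)\Big].\tag{32}$$

No adjustable efficiency appears in (31) or (32). Table I compares these corrections with the largest ones allowed in [1].

| Quantity | Ref. [1] with $f=1$ | Present work |
|---|---|---|
| $M_{max}$ | $1.5$ | $3\sqrt3\simeq5.20$ |
| $t_{evap}$ (for $n\to0$) | $4.5$ | $9\sqrt3\simeq15.6$ |
| Limit on $\beta$ | $-0.75$ | $-\frac32\sqrt3\simeq-2.60$ |

TABLE I. Coefficient of $\eta$ in the fractional change caused by accretion.

In this paper we have bounded the growth of a small PBH directly from the field equations. Once $M/t$ and $F/M$ are both small on one slice, later focusing, shock formation and gravitational feedback cannot restart a runaway. For the data of Theorem 2, Eq. (1) is correct to first order in $\eta$ precisely when $f=2\sqrt3$. The value previously obtained by assuming a steady flow thus follows from the time-dependent dynamics, and the range $f\le1$ is excluded for these data. The same statements hold in general relativity.

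The results require spherical symmetry, a perfect radiation fluid and a constant BD field, and they hold on the interval of existence of the solution. Because the proof uses compactness, it gives neither a numerical value of $\delta_0$ nor a rate for the $o(\eta)$ terms. It therefore does not decide the fate of holes near $\eta\simeq0.2$, where the quasi-stationary formula has its pole [5,6].

---

[1] B. Nayak and L. P. Singh, arXiv:1005.1529.

[2] B. Nayak, L. P. Singh and A. S. Majumdar, arXiv:0902.4553.

[3] Ya. B. Zel'dovich and I. D. Novikov, Sov. Astron. **10**, 602 (1967).

[4] S. Das, M. R. Haque, J. Kalita, R. Karmakar and D. Maity, Phys. Rev. D **112**, 123540 (2025).

[5] D. Kranas, E. Bougioukoglou and V. Vennin, arXiv:2612.03606.

[6] D. S. Kallifatides, T. Papanikolaou and E. N. Saridakis, arXiv:2601.18708 (revised version).

[7] F. C. Michel, Astrophys. Space Sci. **15**, 153 (1972); E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. **93**, 021102 (2004).

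[8] H. Deng, J. Garriga and A. Vilenkin, JCAP **04**, 050 (2017); A. Escrivà and A. E. Romano, arXiv:2103.03867.

[9] Z. Ning, R.-G. Cai, S.-J. Wang and C.-M. Yoo, arXiv:2608.13206.

[10] B. J. Carr and S. W. Hawking, Mon. Not. R. Astron. Soc. **168**, 399 (1974).

[11] V. Moncrief, Astrophys. J. **235**, 1038 (1980); P. Mach and E. Malec, arXiv:0812.1762.

[12] M. Ohnawa and M. Suzuki, arXiv:2610.33951.

[13] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979); R. J. DiPerna, Indiana Univ. Math. J. **28**, 137 (1979).

[14] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[15] F. Murat, Ann. Scuola Norm. Sup. Pisa **5**, 489 (1978).

[16] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rep. **215**, 203 (1992).

[17] J. D. Barrow and B. J. Carr, Phys. Rev. D **54**, 3920 (1996).

[18] C. W. Misner and D. H. Sharp, Phys. Rev. **136**, B571 (1964).
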